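\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dev}{\operatorname{dev}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\Hol}{\mathrm{H}}

\begin{document}

\title{Tilings, moments and boundary effects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper finds the exact growth exponent of ergodic integrals on spaces of globally random substitution tilings. For Lipschitz functions the known upper bound, a ratio of Lyapunov exponents of the trace cocycle, is attained for almost every tiling by the dilates of any fixed domain. A cocycle of moments gives the exponents which lie below the boundary term $T^{d-1}$. For smooth convex domains of positive curvature and sufficiently regular functions, the boundary term drops to $T^{(d-1)/2}$ in mean square and to $T^{\gamma}$ for every tiling, where the best $\gamma$ lies between $\frac34(d-1)$ and $\frac34(d-1)+\frac15$.
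\end{abstract}
\maketitle

\section{Introduction}

Color the unit squares of the plane black and white by applying substitution rules in a random order, and measure how much of a disc of radius $T$ is black. The answer is a constant times $T^2$ plus an error. This paper is about the size of that error and, more generally, about the growth of ergodic integrals over the dilates $T\cdot B$ of a set $B\subset\R^d$.

As for translation flows \cite{For,Buf}, this growth is governed by the Lyapunov exponents of a renormalization cocycle. The self-similar case is treated in \cite{Sad,BS,ST1}. There the limit theorem of Bufetov and Solomyak shows, under assumptions on the second eigenvalue, that the upper bound is attained in distribution. Random substitutions were treated by Schmieding and Trevi\~no \cite{ST2} for transversally locally constant functions, and by Trevi\~no \cite{Tre} for Lipschitz functions, using the trace cocycle. These two papers leave two problems open. First, their lower bounds are not for the given set $B$, which has to be perturbed and then moved by a varying translation. Second, their upper bounds for $T\cdot B$ stop at $T^{d-1}$, the volume of the tiles which meet the boundary.

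Less is known below the boundary term. For self-similar tilings, Roca Gonz\'alez \cite{Roc} bounds the diffraction measure near the origin from above, which bounds the variance in balls. Trevi\~no \cite{Tre2} studies transversally H\"older functions and finds part of the Ruelle spectrum. Haynes and Lutsko \cite{HL} beat the boundary term for the vertices of Penrose tilings by using their cut and project description. I know of no earlier pointwise bound below $T^{d-1}$ for balls in general substitution tilings.

Both problems are addressed here. The first tool is a \textbf{moment cocycle}, which records the integrals of a function against polynomials on supertiles. It yields distributions that extend the finitely additive measures of \cite{Buf,BS}. The expansion in piecewise polynomials is that of Alpert's multiwavelets \cite{Alp}, and integer shifts of exponents like those found below appear in the Ruelle spectra of \cite{FGL,Tre2}. The second tool is a bilinear estimate modelled on the double large sieve of Bombieri and Iwaniec \cite{BI}, with finite local complexity in place of arithmetic.

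\subsection{Statement of results}
The setting is that of \cite{Tre} and is recalled in \S\ref{sec:tilings}. Let $\mathcal F$ be a family of $N$ uniformly expanding and compatible substitution rules, and let $\mu$ be a minimal, ergodic, shift-invariant probability measure on $\Sigma_N$. Let $\lambda_1>\lambda_2\ge\cdots$ be the finite Lyapunov exponents of the trace cocycle. Theorems \ref{thm:main}--\ref{thm:round} hold for all $x$ in a set of full $\mu$-measure which depends only on $\mathcal F$ and $\mu$. ``Almost every tiling'' refers to the invariant measure $\mu_x$ of the tiling space $\Omega_x$. For a function $f$ on $\Omega_x$ and a weight $\psi$ on $\R^d$ put
$$I_T^\psi f(\T)=\int_{\R^d} f(\varphi_s\T)\,\psi(s/T)\,ds,\qquad \dev(f,\psi,\T)=\limsup_{T\to\infty}\frac{\log|I^\psi_Tf(\T)|}{\log T}.$$
A set $B$ stands for its indicator function, so that $I^B_Tf$ is the integral over $T\cdot B$. The traces $\tau_i(f)$ of \cite{Tre} are recalled in \S\ref{subsec:main}.

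\begin{theorem}\label{thm:main}
Let $f$ be a Lipschitz function on $\Omega_x$ with $\tau_i(f)=0$ for $i<j$ and $\tau_j(f)\ne0$, where $d\lambda_j>(d-1)\lambda_1$. Let $B$ be a bounded set of positive volume and finite perimeter, for instance a good Lipschitz domain. Then $\dev(f,B,\T)\le d\lambda_j/\lambda_1$ for every $\T$, and for almost every $\T$
$$\lim_{R\to\infty}\frac{1}{\log R}\log\sup_{T\le R}\left|\int_{T\cdot B}f(\varphi_s\T)\,ds\right|=d\frac{\lambda_j}{\lambda_1}.$$
Moreover, for every $\T$ there is a nonempty open set of $z\in\R^d$ with $\dev(f,B+z,\T)=d\lambda_j/\lambda_1$.
\end{theorem}

Smaller exponents require more regularity. For $\beta>0$ let $\Hol^\beta$ be the space of bounded Borel functions on $\Omega_x$ such that $|f(\T)-f(\T')|\le Cr^{-\beta}$ whenever $\T$ and $\T'$ agree on the ball $B_r(0)$, $r\ge1$. Lipschitz functions belong to $\Hol^1$. Transversally locally constant functions belong to every $\Hol^\beta$, and so do the \textbf{cylindrical} functions, those which depend only on the tile containing the origin and its position. For an integer $\kappa\ge1$ let $\BV^\kappa$ be the space of compactly supported $\psi\in L^1(\R^d)$ whose derivatives of order $\kappa$ are finite measures. The \textbf{bulk exponent} of $f$ is
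$$\alpha(f)=\inf\Big\{a\in\R:\ \sup_\T|I_T^\psi f(\T)|=O(T^a)\text{ as $T\to\infty$, for every }\psi\in C_c^\infty(\R^d)\Big\}.$$

\begin{theorem}\label{thm:all}
Let $f\in\Hol^\beta$, $\psi\in\BV^\kappa$ and $b=d-\min\{\beta,\kappa\}$.
\begin{enumerate}
\item For every $\eps>0$, $\sup_\T|I_T^\psi f(\T)|=O(T^{\max\{\alpha(f),b\}+\eps})$.
\item Suppose $\alpha(f)>b$ and $\int\psi\ne0$. Then $\dev(f,\psi,\T)=\alpha(f)$ for almost every $\T$. In fact, for almost every $\T$, every $\delta>0$ and all large $R$, there is a $T\in[R^{1-\delta},R]$ with $|I^\psi_Tf(\T)|\ge T^{\alpha(f)-\delta}$. For every $\T$, $\dev(f,\psi(\cdot-z),\T)=\alpha(f)$ for $z$ in a nonempty open set.
\item If $\alpha(f)>d-\beta$ then $\alpha(f)=d\lambda/\lambda_1-k$, where $k\ge0$ is an integer and $\lambda$ is an exponent of the trace cocycle on collared tiles. For $a\ge d-\beta$ the subspace $\{\alpha(f)\le a\}$ has finite codimension in $\Hol^\beta$. If $f$ is cylindrical with mean zero, then $\alpha(f)=-\infty$ or $\alpha(f)=d\lambda_j/\lambda_1-k$ with $j\ge2$.
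\end{enumerate}
\end{theorem}

For a set, $\kappa=1$ and Theorem \ref{thm:all} stops at $d-1$. Curvature allows one to go further. Call $B$ \textbf{round} if it is a convex body with the origin in its interior and a smooth boundary of positive Gaussian curvature. Put
$$\gamma_d=\frac{3d^2+2d-3}{4d+6}=\frac34(d-1)+\frac{d+3}{8d+12}.$$
Thus $\gamma_2=13/14$, $\gamma_3=5/3$, and $\gamma_d<d-1$ for all $d\ge2$.

\begin{theorem}\label{thm:round}
Let $d\ge2$, let $B$ be round, and let $f\in\Hol^d$ be nonzero in $L^2(\mu_x)$.
\begin{enumerate}
\item Let $Q_R(\T)=\big(R^{-1}\int_0^R|I_T^Bf(\T)|^2dT\big)^{1/2}$. Then
$$\lim_{R\to\infty}\frac{\log\|Q_R\|_{L^2(\mu_x)}}{\log R}=\max\Big\{\alpha(f),\frac{d-1}2\Big\}.$$
If $\alpha(f)\ge\frac{d-1}2$, then $\log Q_R(\T)/\log R\to\alpha(f)$ for almost every $\T$.
\item For almost every $\T$, $\dev(f,B,\T)\le\max\{\alpha(f),d/2\}$. If $B$ is the unit disc, $d/2$ can be replaced by $3/4$.
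\item For every $\eps>0$, $\sup_\T|I^B_Tf(\T)|=O(T^{\max\{\alpha(f),\gamma_d\}+\eps})$.
\end{enumerate}
In particular $\dev(f,B,\T)=\alpha(f)$ for almost every $\T$ whenever $\alpha(f)\ge\min\{d/2,\gamma_d\}$.
\end{theorem}

It is natural to hope that these results hold for every tiling, with $\frac{d-1}2$ as the only threshold. This is false, already for a single substitution.

\begin{theorem}\label{thm:sharp}
Let $d\ge2$. Each of the following occurs for some primitive, aperiodic substitution on colored cubes.
\begin{enumerate}
\item There are a function $f$ as in Theorem \ref{thm:main}, with $j=2$, and a tiling $\T$ such that $I^B_Tf(\T)=0$ for all $T$, where $B$ is the unit ball.
\item For all $\beta>0$ and $a\le d-\beta$ there is an $f\in\Hol^\beta$ with $\alpha(f)=a$. It is Lipschitz if $a\le d-1$.
\item Given $\eps>0$, there are a transversally locally constant $f$ with $\alpha(f)=-\infty$, a round $B$ and a tiling $\T$ with $\dev(f,B,\T)\ge\frac34(d-1)-\eps$.
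\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:intro}
\leavevmode
\begin{enumerate}
\item For the question in the first paragraph, Theorems \ref{thm:all} and \ref{thm:round} bound the error by $T^{\max\{2\lambda_2/\lambda_1,\,13/14\}+\eps}$ for every tiling and every center.
\item The main theorem of \cite{Tre} also makes an assertion, along special averaging sets, about positive exponents with $d\lambda_j\le(d-1)\lambda_1$. I neither use nor recover it. It rests on an estimate for supertile integrals which fails for some Lipschitz functions (Remark \ref{rem:fail}). Theorems \ref{thm:all} and \ref{thm:round} take its place.
\item The local smoothing conjecture, whose proof in all dimensions was recently announced by OpenAI (see \cite{Wan}), lowers $d/2$ to $\frac{d-1}2+\frac{d-1}{2d}$ in Theorem \ref{thm:round}(ii) when $B$ is the unit ball. This is shown in \S\ref{subsec:ae}. None of the four theorems depends on that announcement.
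\item I do not know whether Theorem \ref{thm:round}(ii) holds with $\frac{d-1}2$ in place of $d/2$. The best exponent in Theorem \ref{thm:round}(iii) is determined here only to within $\frac{d+3}{8d+12}<\frac15$.
\end{enumerate}
\end{remark}

Section \ref{sec:tilings} covers background on tilings, and section \ref{sec:cocycle} introduces the moment cocycle. Theorems \ref{thm:main} and \ref{thm:all} are proved in section \ref{sec:erg}, and Theorem \ref{thm:round} in section \ref{sec:round}. Section \ref{sec:cubes} contains the examples. Throughout, a bound containing an unspecified $\eps$ holds for every $\eps>0$. Constants may depend on $x$, $f$, the weight and $\eps$, but not on the tiling, the level or $T$.

\section{Tilings}\label{sec:tilings}

The prototiles $t_1,\dots,t_M$ are compact, possibly labelled, subsets of $\R^d$. Each is the closure of its interior, contains the origin in its interior, and has a boundary of finite $(d-1)$-dimensional measure. In particular it has finite perimeter. The rule $\mathcal F_a$, $1\le a\le N$, tiles each $t_i$ by translates of the sets $\theta_at_j$, where $0<\theta_a<1$.\footnote{Rules defined on only some of the prototiles, which \cite{Tre} allows, are treated in the same way on the irreducible subshift of admissible sequences which carries $\mu$.}

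For $x\in\Sigma_N=\{1,\dots,N\}^\Z$ define scales by $L_0=1$ and $L_{n-1}=\theta_{x_n}L_n$, $n\in\Z$. A \textbf{level-$n$ supertile} is a translate $t=y_t+L_nt_i$. The rule $\mathcal F_{x_n}$ subdivides it into level-$(n-1)$ supertiles, and level-$0$ supertiles are tiles. The space $\Omega_x$ consists of the tilings all of whose finite patches occur in supertiles, and $\varphi_s\T=\T-s$. The family is \textbf{compatible} if every tiling of $\R^d$ which is an increasing union of supertiles, for any $x$, has finite local complexity.

The \textbf{trace cocycle} is the cocycle over the shift $\sigma$ generated by the matrix $A(x)$ whose $(i,j)$ entry counts the copies of $t_j$ in $t_i$ under $\mathcal F_{x_1}$. Minimality of $\mu$ means that some word $w$ of positive measure has a positive matrix. Then, for almost every $x$, each finite patch of a tiling in $\Omega_x$ occurs in every supertile of sufficiently high level. Also $\Omega_x$ is uniquely ergodic and $\lambda_1$ is simple \cite{Tre}. Since $A(x)$ multiplies the vector of volumes by $\theta_{x_1}^{-d}$, we have $\frac1n\log L_n\to\lambda_1/d$ as $|n|\to\infty$.

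The \textbf{collared type} of a tile is the translation class of the tile together with all tiles within distance $1$ of it.

\begin{lemma}\label{lem:flc}
Only a finite set $\mathcal C$ of collared types occurs in all the spaces $\Omega_y$, $y\in\Sigma_N$.
\end{lemma}
\begin{proof}
For a finite word $u$, let $n(u)$ count the translation classes of pairs of touching tiles inside the supertiles built from $u$. Two touching supertiles of level $|u|$ contain a pair of touching tiles, and this pair determines them up to finitely many choices. Hence $n(v)\le C_u\,n(uv)$ for all words $v$. If $n$ were unbounded, we could build a sequence $v_1wv_2w\cdots$ with $n(v_1w\cdots v_k)\ge k$. Because $w$ recurs, each supertile of this sequence occurs deep inside all supertiles of some higher level. An increasing union of supertiles would then tile $\R^d$ with infinite local complexity, contrary to compatibility. So there are finitely many touching pairs. The tiles which meet a ball of fixed radius form a connected family of bounded size, and the lemma follows.
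\end{proof}

Let $\mathcal C(x)\subset\mathcal C$ be the set of types which occur in $\Omega_x$, and write $t_c$ for the prototile underlying $c$. By compactness, every $\T\in\Omega_x$ extends to a \textbf{hierarchy} $(\T^n)_{n\in\Z}$. This means that $\T^0=\T$, that $L_n^{-1}\T^n\in\Omega_{\sigma^nx}$, and that $\T^{n-1}$ is the subdivision of $\T^n$. We fix one hierarchy for each $\T$; it need not be unique. The collared type $c(t)$ of $t\in\T^n$ is that of $L_n^{-1}t$ in $L_n^{-1}\T^n$. It determines the collared types of the subtiles of $t$. For $n\ge0$ it also determines $\T$ on the $L_n$-neighborhood of $t$.

\section{The moment cocycle}\label{sec:cocycle}

Fix an integer $\kappa\ge1$. Let $\mathrm{Pol}$ be the space of polynomials of degree less than $\kappa$ on $\R^d$, and let $W=(\mathrm{Pol}^*)^{\mathcal C}$ with a Hermitian norm. Given a hierarchy, let $\mathcal P_n$ be the space of compactly supported functions which agree with an element of $\mathrm{Pol}$ on each supertile of $\T^n$. Note that $\mathcal P_{n+1}\subset\mathcal P_n$. For $v\in W$ and $g\in\mathcal P_n$ put
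$$\langle v,g\rangle_n=\sum_{t\in\T^n}v_{c(t)}\big(s\mapsto g|_t(y_t+L_ns)\big).$$
All norms on $\mathrm{Pol}$ are equivalent, so
\begin{equation}\label{eq:pair}
|\langle v,g\rangle_n|\le C\|v\|L_n^{-d}\|g\|_1 .
\end{equation}

For $c\in\mathcal C(\sigma x)$, let $\mathcal F_{x_1}$ subdivide $t_c$ into pieces $z'+\theta_{x_1}t_{c'}$ of collared types $c'$. The \textbf{moment cocycle} is defined by
$$(\M(x)v)_c(P)=\sum_{(z',c')}v_{c'}\big(s\mapsto P(z'+\theta_{x_1}s)\big),$$
and by $(\M(x)v)_c=0$ for $c\notin\mathcal C(\sigma x)$. It is bounded and measurable, and
\begin{equation}\label{eq:compat}
\langle v,g\rangle_n=\langle\M(\sigma^nx)v,g\rangle_{n+1}\qquad\text{for }g\in\mathcal P_{n+1}.
\end{equation}
For $\kappa=1$ it is the trace cocycle on collared tiles. In general it is block triangular in the basis dual to the monomials, and the diagonal block of a monomial of degree $k$ is $\theta_{x_1}^k$ times the collared trace cocycle. The spectrum of a block triangular cocycle is the union, with multiplicities, of the spectra of the diagonal blocks. So after multiplication by $d/\lambda_1$ the distinct finite exponents $\alpha_1>\alpha_2>\cdots$ of $\M$ are the numbers
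\begin{equation}\label{eq:spectrum}
d\lambda/\lambda_1-k,\qquad 0\le k<\kappa,\quad\lambda\text{ an exponent of the collared trace cocycle}.
\end{equation}

\subsection{Shadowing}
I use the semi-invertible Oseledets theorem \cite{FLQ} with the tempered bounds of \cite{DF}, in the following form. For almost every $x$ there is a measurable equivariant splitting $W=\bigoplus_iE_i(x)\oplus E_\infty(x)$, and $\M$ is invertible along the $E_i$. The projections at $\sigma^mx$ have norm $O(e^{\eps|m|})$. The orbit $v^n\in E_i(\sigma^nx)$, $n\in\Z$, of a vector $v=v^0\in E_i(x)$ satisfies
\begin{equation}\label{eq:osel}
\|v^n\|\le C_\eps(x)\,e^{\eps(|m|+|n|)}(L_n/L_m)^{\alpha_i}\|v^m\|\qquad\text{for all }m,n\in\Z.
\end{equation}
On $E_\infty(\sigma^mx)$ the same bound holds for $n\ge m$, with any real number in place of $\alpha_i$. The next lemma is a version of Bufetov's approximation lemma \cite{Buf}. It applies equally to the cocycle $A$.

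\begin{lemma}\label{lem:shadow}
Let $b\in\R$, and let $V^n\in W$, $n\ge0$, satisfy $\|V^{n+1}-\M(\sigma^nx)V^n\|=O(L_n^{b+\eps})$. Then there is a unique $v\in\bigoplus_{\alpha_i>b}E_i(x)$ with $\|V^n-v^n\|=O(L_n^{b+\eps})$.
\end{lemma}
\begin{proof}
Put $e^0=V^0$ and $e^m=V^m-\M(\sigma^{m-1}x)V^{m-1}$ for $m\ge1$. Split $e^m=e^m_++e^m_-$, where $e_+^m$ is the component in the spaces with $\alpha_i>b$. Let $\M_{m\to n}$ denote transport by the cocycle from $\sigma^mx$ to $\sigma^nx$. By \eqref{eq:osel} the series $v=\sum_{m\ge0}\M_{m\to0}e^m_+$ converges, and
$$V^n-v^n=\sum_{0\le m\le n}\M_{m\to n}e^m_--\sum_{m>n}\M_{m\to n}e_+^m=O(L_n^{b+\eps}).$$
A nonzero vector in $\bigoplus_{\alpha_i>b}E_i(x)$ grows faster than this, which gives uniqueness.
\end{proof}

\subsection{Distributions}
Let $\Pi_n$ be the orthogonal projection onto $\mathrm{Pol}$ in $L^2(t)$, applied on each $t\in\T^n$. Let $|\psi|_\kappa$ be the total variation of $D^\kappa\psi$. Then
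\begin{equation}\label{eq:approx}
\|\Pi_n\psi\|_1\le C\|\psi\|_1,\qquad\|\psi-\Pi_n\psi\|_1\le CL_n^\kappa|\psi|_\kappa .
\end{equation}
The first bound holds because there are finitely many shapes. The second follows from the first and the Poincar\'e inequality on balls of radius $CL_n$ around the supertiles, since these balls have bounded overlap.

Suppose $\alpha_i>d-\kappa$. For $v\in E_i(x)$ and $\psi\in\BV^\kappa$ define
\begin{equation}\label{eq:Phi}
\Phi_v(\psi)=\lim_{n\to-\infty}\langle v^n,\Pi_n\psi\rangle_n=\langle v^k,\Pi_k\psi\rangle_k+\sum_{n<k}\langle v^n,\Pi_n\psi-\Pi_{n+1}\psi\rangle_n .
\end{equation}
The second expression holds for every $k$, by \eqref{eq:compat}. Put $\eta=(\alpha_i-d+\kappa)/2>0$. By \eqref{eq:pair}, \eqref{eq:osel} and \eqref{eq:approx}, a term of the series with $n\le0$ is $O(\|v\|L_n^\eta|\psi|_\kappa)$. So the series converges, and choosing $k\le0$ with $L_k\asymp r$ gives
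\begin{equation}\label{eq:cont}
|\Phi_v(\psi)|\le K(x)\|v\|\big(r^{-\kappa}\|\psi\|_1+r^\eta|\psi|_\kappa\big)\qquad(0<r\le1)
\end{equation}
for every hierarchy. Two further properties follow from the definition.
\begin{itemize}
\item \emph{Locality.} $\Phi_v(\psi)$ depends only on the collared tiles which meet the support of $\psi$, and it is unchanged when the hierarchy and $\psi$ are translated together.
\item \emph{Scaling.} $\Phi_v(\psi(\cdot/L_n))=\Phi_{v^n}(\psi)$, where the right side is computed over $\sigma^nx$ in the hierarchy $(L_n^{-1}\T^{n+m})_{m}$.
\end{itemize}
Let $N_i(x)\subset E_i(x)$ be the space of \textbf{null vectors}, those for which $\Phi_v$ vanishes on $C_c^\infty$. By locality and repetitivity, it does not depend on the hierarchy. By scaling, $\M(x)N_i(x)=N_i(\sigma x)$. By \eqref{eq:cont} and mollification, the distribution of a null vector vanishes on all of $\BV^\kappa$. Finally, applying \eqref{eq:osel} to $v-u$ for $u\in N_i(x)$ gives
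\begin{equation}\label{eq:quot}
\dist(v^n,N_i(\sigma^nx))\ge c_\eps L_n^{\alpha_i-\eps}\dist(v,N_i(x))\qquad(n\ge0).
\end{equation}

\section{Ergodic integrals}\label{sec:erg}

In this section $f\in\Hol^\beta$, $\psi\in\BV^\kappa$ and $b=d-\min\{\beta,\kappa\}$. Write $\psi_{y,T}(s)=\psi((s-y)/T)$, so that $I_T^\psi f(\varphi_y\T)=\int f(\varphi_s\T)\psi_{y,T}(s)\,ds$.

\subsection{The upper bound}
For $n\ge0$ and $c\in\mathcal C(\sigma^nx)$ choose a level-$n$ supertile $t$ of type $c$ in some hierarchy $\T_c$, and put
$$V^n_c(P)=\int_tf(\varphi_s\T_c)\,P\big((s-y_t)/L_n\big)\,ds.$$
Put $V^n_c=0$ for the other $c$. The values of $f$ at corresponding points of two supertiles of the same collared type differ by $O(L_n^{-\beta})$. So in every hierarchy
\begin{equation}\label{eq:local}
\left|\int f(\varphi_s\T)g(s)\,ds-\langle V^n,g\rangle_n\right|\le CL_n^{-\beta}\|g\|_1\qquad(g\in\mathcal P_n).
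\end{equation}
Taking $g$ to be a polynomial on one level-$(n+1)$ supertile gives $\|V^{n+1}-\M(\sigma^nx)V^n\|\le CL_n^{d-\beta}$. Lemma \ref{lem:shadow} now provides a vector $v=\sum_{\alpha_i>b}v_i$, with $v_i\in E_i(x)$ depending linearly on $f$, such that
\begin{equation}\label{eq:shadow}
\|V^n-v^n\|=O(L_n^{b+\eps}).
\end{equation}

\begin{proposition}\label{prop:exp}
Uniformly in $\T$, $y$ and $T\ge1$,
$$I_T^\psi f(\varphi_y\T)=\sum_{\alpha_i>b}\Phi_{v_i}(\psi_{y,T})+O(T^{b+\eps}),\qquad\Phi_{v_i}(\psi_{y,T})=O(T^{\alpha_i+\eps}).$$
\end{proposition}
\begin{proof}
Let $\Psi=\psi_{y,T}$ and $L_k\le T<L_{k+1}$. Put $g_k=\Pi_k\Psi$, and $g_n=\Pi_n\Psi-\Pi_{n+1}\Psi$ for $n<k$. By \eqref{eq:approx},
$$\|g_n\|_1\le CT^{d-\kappa}L_n^\kappa\quad(n\le k),\qquad\Big\|\Psi-\sum_{n=0}^kg_n\Big\|_1\le CT^{d-\kappa}.$$
By \eqref{eq:Phi}, $\Phi_{v_i}(\Psi)=\sum_{n\le k}\langle v_i^n,g_n\rangle_n$. The terms with $n<0$ contribute $O(T^{d-\kappa})$. The others contribute at most $CT^{d-\kappa}\sum_{n=0}^kL_n^{\alpha_i-d+\kappa+\eps}=O(T^{\alpha_i+\eps})$. For $0\le n\le k$, the bounds \eqref{eq:local}, \eqref{eq:shadow} and \eqref{eq:pair} give
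$$\left|\int f(\varphi_s\T)g_n(s)\,ds-\langle v^n,g_n\rangle_n\right|\le CT^{d-\kappa}L_n^{b-d+\kappa+\eps}.$$
Since $b\ge d-\kappa$, these errors sum to $O(T^{b+\eps})$.
\end{proof}

Let $\alpha^*$ be the largest $\alpha_i>b$ with $v_i\notin N_i(x)$, and put $\alpha^*=b$ if there is none. Null vectors contribute nothing, so
\begin{equation}\label{eq:upper}
\sup_\T|I_T^\psi f(\T)|=O(T^{\alpha^*+\eps}).
\end{equation}

\subsection{The lower bound}
The next proposition says that, at a positive proportion of levels, every supertile contains a definite region of centers for which the integral is large.

\begin{proposition}\label{prop:lower}
For almost every $x$ and each $i$ with $\alpha_i>d-\kappa$, there are an integer $K$ and a set $\mathcal N\subset\mathbb N$ of positive density with the following property. If $\alpha^*=\alpha_i>b$ and $\int\psi\ne0$, then there are $T_0,c>0$ such that for every $\delta>0$ and all large $n\in\mathcal N$, every level-$(n+K)$ supertile of every hierarchy contains a point $y_0$ with
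$$|I^\psi_{T_0L_n}f(\varphi_y\T)|\ge L_n^{\alpha^*-\delta}\qquad\text{whenever }|y-y_0|\le cL_n.$$
\end{proposition}
\begin{proof}
Call $x$ \emph{$K$-good} if \eqref{eq:cont} holds with constant $K$ and the following is true. For every $u\in E_i(x)$ orthogonal to $N_i(x)$, and every level-$K$ supertile of every hierarchy, there is a smooth $\phi$ supported in that supertile with $\|\phi\|_{C^{\kappa+1}}\le1$ and $|\Phi_u(\phi)|\ge\|u\|/K$.

Almost every $x$ is $K$-good for some $K$. Indeed, in one fixed hierarchy finitely many test functions separate the points of the finite dimensional space $E_i(x)/N_i(x)$. By locality they involve only a finite patch, and this patch occurs in every supertile of high enough level. Goodness is a measurable condition, since $\phi$ can be taken from a countable family. Fix $K$ such that the $K$-good points have positive measure, and let $\mathcal N$ be the set of $n$ for which $\sigma^nx$ is $K$-good. It has positive density by the ergodic theorem. Neither $K$ nor $\mathcal N$ depends on $f$ or $\psi$.

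Normalize $\int\psi=1$. Consider a $K$-good point, with $u$ and $\phi$ as above. The function $\phi_r=r^{-d}\int\phi(y)\psi_{y,r}\,dy$ satisfies $\|\phi-\phi_r\|_1+|\phi-\phi_r|_\kappa\le Cr$ for $r\le1$. By \eqref{eq:cont} there is a $T_0$, depending only on $K$ and $\psi$, such that
$$T_0^{-d}\left|\int\phi(y)\,\Phi_u(\psi_{y,T_0})\,dy\right|=|\Phi_u(\phi_{T_0})|\ge\frac{\|u\|}{2K}.$$
The integral commutes with $\Phi_u$ because the limit in \eqref{eq:Phi} is uniform in $y$. Hence $|\Phi_u(\psi_{y_0,T_0})|\ge2c'\|u\|$ for some $y_0$ in the supertile, with $c'=c'(K,\psi)>0$. Now apply \eqref{eq:cont} to $\psi_{y,T_0}-\psi_{y_0,T_0}$, first choosing $r$ small and then using the continuity of translations in $L^1$. This gives $c=c(K,\psi)>0$ such that $|\Phi_u(\psi_{y,T_0})|\ge c'\|u\|$ for $|y-y_0|\le c$.

For $n\in\mathcal N$, apply this at $\sigma^nx$ to the component $u$ of $v_i^n$ orthogonal to $N_i(\sigma^nx)$. By scaling and \eqref{eq:quot}, every level-$(n+K)$ supertile contains the center of a ball of radius $cL_n$ on which $|\Phi_{v_i}(\psi_{y,T_0L_n})|\ge c_\eps L_n^{\alpha^*-\eps}$. The other terms in Proposition \ref{prop:exp} either vanish or are smaller by a power of $L_n$.
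\end{proof}

\subsection{Proof of Theorem \ref{thm:all}}
The vectors $v_i$ do not depend on $\psi$. Applying \eqref{eq:upper} and Proposition \ref{prop:lower} to smooth weights therefore shows that
\begin{equation}\label{eq:alpha}
\alpha^*=\max\{\alpha(f),b\}.
\end{equation}
Together with \eqref{eq:upper} this proves (i).

For (ii), choose $k$ so large that every level-$(n-k)$ supertile has diameter at most $cL_n$. Fix $\delta>0$. For large $m$, the interval $[(1-\delta)m,m]$ contains at least $c_1m$ elements of $\mathcal N$ at mutual distances at least $K+k$. Let $Y_m$ be the set of tilings with $|I^\psi_{T_0L_n}f|<L_n^{\alpha^*-\delta}$ for all of these $n$.

Fix $\T$ and go through these $n$ in decreasing order. From each surviving level-$(n+K)$ supertile remove a level-$(n-k)$ subtile containing the point $y_0$ of Proposition \ref{prop:lower}. Each step removes at least a fixed proportion $c_2$ of the volume, and what survives is a union of supertiles of the level needed for the next step. No removed point $y$ has $\varphi_y\T\in Y_m$. So the set of $y$ with $\varphi_y\T\in Y_m$ has upper density at most $(1-c_2)^{c_1m}$. Integrating over $\T$ and using invariance gives $\mu_x(Y_m)\le(1-c_2)^{c_1m}$. By the Borel--Cantelli lemma, almost every tiling lies in only finitely many $Y_m$. Since $\log L_n\sim n\lambda_1/d$, letting $\delta\to0$ along a sequence proves the assertions about almost every $\T$.

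For an arbitrary $\T$, apply Proposition \ref{prop:lower} to the level-$(n+K)$ supertile containing the origin, and put $z=y/(T_0L_n)$. For each large $n\in\mathcal N$ this gives a ball of values of $z$, of fixed radius and inside a fixed compact set, on which the integral with weight $\psi(\cdot-z)$ at time $T_0L_n$ is at least $L_n^{\alpha^*-o(1)}$. Infinitely many of these balls contain a common open ball. This proves (ii).

For (iii) take $\kappa\ge\beta$. The first two assertions follow from \eqref{eq:alpha}, \eqref{eq:spectrum} and the linearity of $f\mapsto v_i$. If $f$ is cylindrical, then \eqref{eq:local} holds with no error and without collars. So the whole argument applies, for every $\kappa$ and $\beta$, with the set of prototiles in place of $\mathcal C$. The exponents are then $d\lambda_j/\lambda_1-k$.

It remains to discard $j=1$. For a multi-index $\gamma$ with $|\gamma|<\kappa$, define $u_\gamma\in W$ by $(u_\gamma)_c(P)=\int_{t_c}\partial^\gamma P$. These vectors are linearly independent, and $\M(x)u_\gamma=\theta_{x_1}^{|\gamma|-d}u_\gamma$. So they lie in the Oseledets spaces with exponents $d-|\gamma|$, and they account for all the multiplicity contributed by $\lambda_1$. For smooth $\psi$ we have $\partial^\gamma\Pi_n\psi\to\partial^\gamma\psi$ uniformly as $n\to-\infty$, so $\Phi_{u_\gamma}(\psi)=\int\partial^\gamma\psi$. Thus $u_\gamma$ is null for $\gamma\ne0$, and any $\alpha_i<d$ with $E_i\ne N_i$ comes from some $j\ge2$. Finally $E_1$ is spanned by $u_0$. Integrating Proposition \ref{prop:exp} over $\T$ gives $v_1=(\int f\,d\mu_x)u_0$, which is zero when $f$ has mean zero. \qed

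\subsection{Traces and the proof of Theorem \ref{thm:main}}\label{subsec:main}
Let $f$ be Lipschitz, and take $\beta=\kappa=1$. As in \cite{Tre}, choose one level-$n$ supertile of each uncollared type, and let $V^n_\Gamma\in\mathbb C^M$ be the vector of the integrals of $f$ over them.

\begin{lemma}\label{lem:bdry}
For $n\ge1$, the integrals of $f$ over any two level-$n$ supertiles of the same uncollared type differ by $O(nL_n^{d-1})$.
\end{lemma}
\begin{proof}
Let $t$ be such a supertile and $0<r\le L_n$. If $s\in t$ is within $r$ of the complement of $t$, then $B_{Cr}(s)$ contains a supertile of size comparable to $r$ lying outside $t$. So the average of $|1_t(s+h)-1_t(s)|$ over $|h|\le Cr$ is bounded below. Since $\|1_t(\cdot+h)-1_t\|_1\le C|h|L_n^{d-1}$, the set of these $s$ has volume $O(rL_n^{d-1})$. At a point at distance $r$ from the complement, the two integrands differ by $O(\min\{1,1/r\})$. Now sum over dyadic $r$.
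\end{proof}

It follows that $\|V_\Gamma^{n+1}-A(\sigma^nx)V^n_\Gamma\|=O(L_n^{d-1+\eps})$. By Lemma \ref{lem:shadow}, a unique vector $a_f$ in the Oseledets spaces of $A$ with $d\lambda_i>(d-1)\lambda_1$ shadows $V_\Gamma^n$ with error $O(L_n^{d-1+\eps})$. The \textbf{traces} $\tau_i(f)$ are the coordinates of $a_f$ in a basis adapted to the splitting. In this range of $i$ they are the numbers $\tau_i^+([a_f])$ of \cite{Tre}, by uniqueness.

Under the hypotheses of Theorem \ref{thm:main}, $\|V^n_\Gamma\|=L_n^{d\lambda_j/\lambda_1+o(1)}$. By Lemma \ref{lem:bdry} the collared vectors $V^n$ grow at the same rate. By \eqref{eq:shadow}, the largest $\alpha_i$ with $v_i\ne0$ is then $d\lambda_j/\lambda_1$. For $\kappa=1$ there are no nonzero null vectors, because a tile $t$ has $1_t\in\BV^1$ and $\Phi_u(1_t)=u_{c(t)}(1)$. So \eqref{eq:alpha} gives $\alpha(f)=d\lambda_j/\lambda_1>d-1$. Theorem \ref{thm:main} now follows from Theorem \ref{thm:all} with $\psi=1_B$. \qed

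\section{Round domains}\label{sec:round}

This section proves Theorem \ref{thm:round}. Write $B=\{H\le1\}$, where $H$ is homogeneous of degree one and smooth away from the origin. Let $h$ be the support function of $B$. By stationary phase \cite{Her},
\begin{equation}\label{eq:herz}
\int_Be^{i\xi\cdot s}ds=\sum_\pm b_\pm(\xi)e^{\pm ih(\pm\xi)}\qquad(\xi\ne0),
\end{equation}
where, for large $\xi$, the $b_\pm$ are classical symbols of order $-\frac{d+1}2$ with nonvanishing leading terms.

The upper bounds are trivial if $\alpha(f)=d$, so in proving them fix $a$ with $\max\{\alpha(f),0\}<a<d$. By the Banach--Steinhaus theorem and a partition of unity, the bound which defines $\alpha(f)$ extends to Schwartz weights. So for a Schwartz function $\phi$ and $L>0$,
\begin{equation}\label{eq:smooth}
\sup_\T|L^{-d}I_L^\phi f(\T)|\le C_\phi\min\{1,L^{a-d}\}.
\end{equation}

\subsection{The mean square}
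The passage from the spectral measure to the variance is classical and goes back to Kendall \cite{Ken}. Let $\sigma_f$ be the spectral measure of $f$, so that $\|I^\psi_Tf\|_2^2=\int|T^d\hat\psi(-T\xi)|^2d\sigma_f(\xi)$. By \eqref{eq:smooth}, $\sigma_f\{|\xi|\le1/L\}\le C\min\{1,L^{2a-2d}\}$. By \eqref{eq:herz}, $|\hat1_B(\xi)|\le C(1+|\xi|)^{-(d+1)/2}$. Summing over dyadic $L$ gives
$$\|I_T^Bf\|_2^2\le CT^{2a}+C\sum_{L\le T}T^{d-1}L^{d+1}\min\{1,L^{2a-2d}\}=O\big(T^{\max\{2a,d-1\}+\eps}\big).$$
This is the upper bound for $\|Q_R\|_2$. The Borel--Cantelli lemma along dyadic $R$ gives the same upper bound for $Q_R(\T)$, for almost every $\T$.

For fixed $\xi\ne0$ the two terms in \eqref{eq:herz} oscillate in $T$ with different frequencies. Hence
$$\liminf_{R\to\infty}R^{-d}\int_0^R|T^d\hat1_B(T\xi)|^2\,dT>0,$$
and this also holds for $\xi=0$. Since $\sigma_f\ne0$, Fatou's lemma gives $\|Q_R\|_2\ge cR^{(d-1)/2}$.

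Finally suppose $\alpha(f)>0$. Take a nonzero $\chi_0\ge0$ in $C_c^\infty(\frac12,1)$, and put $\psi=\int\chi_0(r)1_{rB}\,dr$. This is a smooth weight with $\int\psi>0$. For $T\le R$,
$$|I^\psi_Tf|=\left|\int\chi_0(r)I^B_{rT}f\,dr\right|\le CQ_T\le C(R/T)^{1/2}Q_R.$$
Theorem \ref{thm:all}(ii), with $\beta=\kappa=d$, gives $Q_R(\T)\ge R^{\alpha(f)-o(1)}$ for almost every $\T$. By Fatou's lemma the same holds for $\|Q_R\|_2$. This proves (i), and shows that $\dev(f,B,\T)\ge\alpha(f)$ almost everywhere when $\alpha(f)>0$.

\subsection{Almost every tiling}\label{subsec:ae}
The argument is the standard deduction of a maximal estimate from local smoothing \cite{Sog}. Suppose that $p\ge2$ is such that, for all $\zeta\in C_c^\infty(\R^d\setminus\{0\})$ and $U\ge1$,
\begin{equation}\label{eq:LS}
\big\|e^{\pm iTh(\pm D)}\zeta(D)G\big\|_{L^p(\R^d\times\{U\le T\le2U\})}\le C_{\zeta,\eps}U^{1/p+\eps}\|G\|_p .
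\end{equation}
For $p=2$ this is Plancherel's theorem. For the unit ball and $p=\frac{2d}{d-1}$ it is the local smoothing conjecture, rescaled. That is a theorem of Guth, Wang and Zhang for $d=2$ \cite{GWZ}, and it is the announced result \cite[Theorem 1.1]{Wan} for $d\ge3$. Put $\gamma=\frac{d-1}2+\frac1p$. I claim that $\dev(f,B,\T)\le\max\{\alpha(f),\gamma\}$ almost everywhere, which gives (ii) and Remark \ref{rem:intro}(iii).

By \eqref{eq:herz}, the map taking $G$ to $\int_{TB}(\zeta(D)G)(\cdot+s)\,ds$ has the form
$$T^{\frac{d-1}2}\sum_\pm m_\pm(T,D)e^{\pm iTh(\pm D)}\zeta(D),$$
where the $m_\pm$ have fixed compact support in $\xi$ and bounded derivatives in $(T,\xi)$ for $T\ge1$. Its derivative in $T$ has the same form. We have $\sup_T|u|^p\le C\int(|u|^p+|\partial_Tu|^p)\,dT$ on $[U,2U]$. So \eqref{eq:LS} shows that the supremum over $T\in[U,2U]$ of this map is bounded on $L^p(\R^d)$ with norm $O(U^{\gamma+\eps})$.

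Now take a Littlewood--Paley decomposition $f=f_{*}+\sum_Lf_L$ along the leaves. Here $L=2^{-k}R$ with $k\ge0$, the function $f_L$ has frequencies $|\xi|\asymp1/L$, and $f_*$ has frequencies $|\xi|\le C/R$. By \eqref{eq:smooth}, $\|f_*\|_\infty\le CR^{a-d}$ and $\|f_L\|_\infty\le C\min\{1,L^{a-d}\}$. Rescale the maximal estimate by $L$ and transfer it to $\Omega_x$ by Calder\'on's principle \cite{Cal}. This gives
$$\Big\|\sup_{R\le T\le2R}|I_T^Bf|\Big\|_{L^p(\mu_x)}\le CR^a+C\sum_L\min\{L^d,L^a\}(R/L)^{\gamma+\eps}=O\big(R^{\max\{a,\gamma\}+2\eps}\big).$$
The claim follows from the Borel--Cantelli lemma along dyadic $R$.

\subsection{Every tiling}
Fix $\chi\in C_c^\infty(\frac12,2)$ equal to $1$ near $1$. Let $\Theta$ be the convolution of $1_{(-\infty,0]}$ with a Schwartz function whose Fourier transform is $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Then $\rho(u)=\Theta(u)-\Theta(u/2)$ is a Schwartz function, and $\hat\rho$ is supported in $\frac12\le|\omega|\le2$. Put
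$$\nu=\frac{d+1}{2d+3},\qquad\text{so that}\qquad\gamma_d=\frac{d-1}2+\frac{d\nu}2.$$
The following lemma says that the pieces of a curved boundary cut out by different supertiles are almost orthogonal.

\begin{lemma}\label{lem:sieve}
Let $\delta>0$, $U\ge1$ and $L>0$, and suppose that $\ell=L_n/L$ lies in $[U^\nu,U^{1-\delta}]$. For $c\in\mathcal C$ let $\Lambda=\{y_t/L:t\in\T^n,\ c(t)=c\}$, and let $k(z)=\chi(H(z)/U)\rho(H(z)-U)$. Then
$$\int_{\ell t_c}\Big|\sum_{y\in\Lambda}k(y+s)\Big|^2ds\le C_\delta U^{d-1+\delta}.$$
\end{lemma}
\begin{proof}
Rescale the hierarchy by $1/L$. We may assume $U$ large. Let $X=U^{\delta'}$, where $\delta'$ is a small multiple of $\delta$, and call a quantity negligible if it is $O(U^{-J})$ for every $J$. Let $\mathbf n=\nabla H/|\nabla H|$. As $B$ is round, $\mathbf n$ is a diffeomorphism from $\partial B$ to the unit sphere. So for points within $O(\ell)$ of $U\partial B$,
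\begin{equation}\label{eq:gauss}
|\mathbf n(z)-\mathbf n(z')|\asymp|z-z'|/U\qquad\text{once }|z-z'|\ge X\ell.
\end{equation}

Points $y$ with $|H(y)-U|>C\ell$ contribute negligibly. The remaining points are $c\ell$-separated, so there are $O((U/\ell)^{d-1})$ of them. After splitting them into a bounded number of groups, we may assume that their normals are within $\pi/4$ of each other. Take $w\ge1_{t_c}$ in $C_c^\infty$. The integral is at most $\sum_{y,y'}|S(y,y')|$, where
$$S(y,y')=\int w(s/\ell)\,k(y+s)\overline{k(y'+s)}\,ds=O(\ell^{d-1}).$$
It therefore suffices to show that $S(y,y')$ is negligible for all but $X^{O(1)}(U/\ell)^{d-1}$ pairs. There are only $O(X^d(U/\ell)^{d-1})$ pairs with $|y-y'|\le X\ell$, so suppose $r=|y-y'|>X\ell$.

\emph{Different directions.} Suppose $r>XU/\ell$. Expanding $\rho$ as a Fourier integral leads to the phases $\omega H(y+s)-\omega'H(y'+s)$ with $\frac12\le|\omega|,|\omega'|\le2$. In the variable $s/\ell$ the amplitude has bounded derivatives. By \eqref{eq:gauss} the gradient of the phase has size at least $c\ell r/U\ge cX$. The higher derivatives of the phase are $O(\ell^2/U)=O(\ell r/U)$. Repeated integration by parts shows that $S(y,y')$ is negligible.

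\emph{Different heights.} Suppose $X\ell<r\le XU/\ell$, which forces $\ell^2\le U$. The Hessian of $H$ is $O(1/U)$ here, so on the support of $w(s/\ell)$
$$H(y'+s)-H(y+s)=H(y')-H(y)+O(r\ell/U)=H(y')-H(y)+O(X).$$
As $\rho$ decays rapidly, $S(y,y')$ is negligible unless $|H(y')-H(y)|\le CX$. By Taylor's formula, this condition implies
\begin{equation}\label{eq:band}
\Big|\mathbf n(y)\cdot\frac{y'-y}{|y'-y|}\Big|\le C\Big(\frac Xr+\frac rU\Big).
\end{equation}

\emph{Counting.} Consider the pairs satisfying \eqref{eq:band} with $r\le|y-y'|\le2r$, for a dyadic $r$ in this range. Take the lowest level whose scale is at least $2r$, and let $Q$ be the supertile of that level containing $y$. Then $y'$ lies in the collar of $Q$. By Lemma \ref{lem:flc} there are $O((r/\ell)^{2d})$ possible values of $(y-y_Q,y'-y_Q)$. Fix one of them. Then $y'-y$ is fixed, and the points $y$ coming from different $Q$ are $cr$-separated. As in \eqref{eq:gauss}, their normals are $c'r/U$-separated, and by \eqref{eq:band} these normals lie in a band around a fixed great sphere. So there are $O((U/r)^{d-2}(1+XU/r^2))$ of them. Summing over dyadic $r\le XU/\ell$ and using $\ell^2\le U$, the number of pairs is at most
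$$C\sum_r(r/\ell)^{2d}(U/r)^{d-2}(1+XU/r^2)\le CX^{d+2}U^{2d}\ell^{-3d-2}.$$
This is at most $CX^{d+2}(U/\ell)^{d-1}$, because $\ell^{2d+3}\ge U^{d+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:round}(iii)]
Take $a>\gamma_d$, fix a small $\eps$, and let $T$ be large. Write $g(s)=f(\varphi_s\T)$. The function $(1-\chi(H))1_B$ is a smooth weight, so it contributes $O(T^a)$. Let $L_+\asymp T^{1-\eps}$ and $L_-\asymp T^{-d}$ be powers of $2$. Up to an error which is $O(1)$ in $L^1$,
$$\chi(H/T)1_{TB}=k_++\sum_{L_-\le L<L_+}k_L,$$
where $L$ runs over powers of $2$ and
$$k_+=\chi(H/T)\,\Theta\Big(\frac{H-T}{L_+}\Big),\qquad k_L=\chi(H/T)\,\rho\Big(\frac{H-T}L\Big).$$

The derivatives of $k_L$ of order $J$ are $O(L^{-J})$. Take an even $\phi\in C_c^\infty(B_1(0))$ of integral $1$ whose other moments vanish up to an order $J>d/\eps$. Let $G$ be the convolution of $g$ with $\phi$ rescaled to width $LT^{-\eps}$. Then $\int gk_L=\int Gk_L+O(1)$, and by \eqref{eq:smooth}
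$$\|G\|_\infty\le CT^{d\eps}\min\{1,L^{a-d}\}.$$
The same applies to $k_+$ with $L=L_+$, and gives $\int gk_+=O(T^{a+2d\eps})$.

For the term $k_L$, let $n$ be the least level with $L_n\ge T^\nu\max\{1,L\}^{1-\nu}$. For each $c$, let $G_c$ be the restriction of $G$ to one level-$n$ supertile of type $c$, translated to $L_nt_c$. Since $f\in\Hol^d$ and $LT^{-\eps}\le L_n/2$, we have $G(y_t+s)=G_{c(t)}(s)+O(L_n^{-d})$ on every $t\in\T^n$. The total effect of this error is at most
$$CL_n^{-d}\|k_L\|_1\le CL_n^{-d}T^{d-1}L\le CT^{d-1-d\nu}\le CT^{\gamma_d},$$
because $\frac13\le\nu\le\frac12$ and $d\ge2$.

Lemma \ref{lem:sieve} applies with $U=T/L$, which lies between $cT^\eps$ and $CT^{d+1}$, and any small $\delta$. Together with the Cauchy--Schwarz inequality it gives
$$\left|\int_{L_nt_c}G_c(s)\sum_{c(t)=c}k_L(y_t+s)\,ds\right|\le CT^\eps\,\|G\|_\infty L_n^{d/2}\,(T^{d-1}L)^{1/2}.$$
Apart from a factor $T^{O(\eps)}$, the right side is $T^{\gamma_d}L^{a-\gamma_d}\le T^a$ when $L\ge1$, and $T^{\gamma_d}L^{1/2}$ when $L<1$. Summing over $c$ and $L$ gives $I^B_Tf(\T)=O(T^{a+O(\eps)})$, uniformly in $\T$.
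\end{proof}

\section{Variations on cubes}\label{sec:cubes}

This section proves Theorem \ref{thm:sharp}. All prototiles are colored copies of $[-\frac12,\frac12]^d$, and $e(u)=e^{2\pi iu}$.

\subsection{Two colors}
Use the colors $\pm1$. Subdivide a cube into $3^d$ subcubes of the same color, except that the central one has the opposite color. The eigenvalues of the substitution are $3^d$ and $3^d-2>3^{d-1}$. The central subcubes are exactly those whose $2d$ neighbors all have the opposite color. By induction, the grid of level-$n$ supertiles is determined by the patch of radius $C3^n$ around the origin. In particular the tilings are aperiodic.

For (i), let $f$ be the color of the tile containing the origin, multiplied by a smooth radial bump of positive integral supported inside the tile. Then $f$ is Lipschitz, $\tau_1(f)=0$ and $\tau_2(f)\ne0$. A central level-$n$ supertile and its neighbor in the first coordinate direction are mirror images with the colors reversed. Place the origin at the center of their common face, and let $\T$ be a limit of such patches as $n\to\infty$. Then $f(\varphi_s\T)$ is odd in $s_1$, and (i) follows.

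For (ii), let $e_n(\T)=e(s_1/3^n)$, where $s$ is the position of the origin relative to the center of its level-$n$ supertile. These are eigenfunctions with distinct eigenvalues, and $e_n$ is determined by the patch of radius $C3^n$. So $f=\sum_{n\ge0}3^{n(a-d)}e_n$ belongs to $\Hol^{d-a}$, and it is Lipschitz if $a\le d-1$. For smooth $\psi$,
$$I_T^\psi f=T^d\sum_{n\ge0}3^{n(a-d)}e_n\int\psi(s)\,e(T3^{-n}s_1)\,ds=O(T^a).$$
If $\int\psi\ne0$, orthogonality shows that the $L^2$ norm of this sum is at least $cT^a$. Hence $\alpha(f)=a$.

\begin{remark}\label{rem:fail}
Take $a=d-1$. Consider the two level-$m$ supertiles which flank the center of a level-$(m+1)$ supertile in the first direction. They have the same color. In the difference of the integrals of $f$ over them, the terms with $n\le m$ vanish and the term $n=m+1$ dominates the rest. So this difference is of order $L_m^{d-1}$. Thus Lemma \ref{lem:bdry} is sharp up to the factor $n$, and it cannot be replaced by the subexponential bound used in \cite[\S6]{Tre}.
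\end{remark}

\subsection{A substitution which resonates with a paraboloid}
The idea for (iii) is that, as in the fast Fourier transform, the phase $z^2/q^{2k}$ pairs each base-$q$ digit of $z$ with its mirror digit. The colors can be chosen so that each pair contributes about $q^{3/2}$.

Let $\delta=1/(200d)$ and let $q$ be a large odd integer. Integers are written in base $q$ with digits in $(-q/2,q/2)$. Let $D=\{u\in\Z:|u|\le\delta q\}$, and put $w(u)=e(-u^2/q)$ for $u\in D$ and $w(u)=0$ for the other digits. The colors are the $q$-th roots of unity. A cube of color $\zeta$ is subdivided into $q^d$ subcubes, indexed by vectors $u$ of digits. The subcube $u$ gets the color $\zeta w(u_1)\cdots w(u_{d-1})$ if this number is nonzero, and the color $1$ otherwise. The substitution is primitive, because $w(0)=1$ and $w(1)$ generates the group of colors. To make it aperiodic, add a second color $\pm1$ which is reversed at the central subcube only, as above. This preserves primitivity, and the second color is ignored from now on.

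Let $\eta\ge0$ be a smooth function of integral $1$ supported in $[-\delta,\delta]$. If the origin lies at position $s$ in a tile of color $\zeta$, put $f=\zeta\,\eta(s_1)\cdots\eta(s_{d-1})e(s_d)$. Colors are constant along columns in the last direction. So along each leaf $f$ is $e(s_d)$ times a bounded function of the other coordinates, and $\alpha(f)=-\infty$.

Let $\T_\zeta$ be the increasing union of the supertiles of color $\zeta$ centered at the origin. For $n\in\Z$ let $a(n)$ be the product of $w$ over the digits of $n$, and put $\mathbf a(z)=\sum_na(n)\eta(z-n)$. Then
\begin{equation}\label{eq:diff}
f(\varphi_s\T_\zeta)-f(\varphi_s\T_{\zeta'})=(\zeta-\zeta')\,\mathbf a(s_1)\cdots\mathbf a(s_{d-1})\,e(s_d).
\end{equation}
For $T=q^{2k}$ put $Z_\pm=\int_{|z|<T/2}\mathbf a(z)e(\pm z^2/T)\,dz$. The integrand is supported in $|z|\le2\delta T$.

\begin{lemma}\label{lem:chirp}
If $q$ is large, then $|Z_+|\ge\frac12(\delta/4)^kT^{3/4}$ for all $k\geq 1$.
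\end{lemma}
\begin{proof}
For a $C^1$ function $\phi$ on $J=[-2\delta,2\delta]$ define
\begin{align*}
\Lambda_k(\phi)&=\sum_{|n|<q^k/2}\ \int_{|m|<q^k/2}a(n)\,\mathbf a(m)\,e(2nm/q^k)\,\phi(m/q^k)\,dm,\\
\mathcal L\phi(y)&=\sum_{u,v\in D}w(u)w(v)\,e\Big(\frac{2u(v+y)}q\Big)\phi\Big(\frac{v+y}q\Big)\qquad(y\in J).
\end{align*}
Writing $z=q^kn+m$ gives $Z_+=\Lambda_k(\phi_0)$ with $\phi_0(y)=e(y^2)$. Writing $n=u+qn'$ and $m=q^{k-1}v+m'$ gives $\Lambda_k(\phi)=\Lambda_{k-1}(\mathcal L\phi)$. Since $\Lambda_0(\phi)=\int\eta\phi$, we obtain $Z_+=\int\eta\,\mathcal L^k\phi_0$.

Put $P=\sqrt q\,|D|\ge\delta q^{3/2}$. By Parseval's identity modulo $q$,
\begin{equation}\label{eq:parseval}
\Big|\sum_{u,v\in D}A_uB_v\,e(2uv/q)\Big|\le P\max|A_u|\max|B_v|.
\end{equation}
The function $w$ nearly attains this bound. Indeed
$$\mathcal L1(0)=\sum_{u,v\in D}e(-(u-v)^2/q)=\sum_{m=0}^{|D|-1}\sum_{|r|\le m}e(-r^2/q).$$
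The phase has derivative at most $4\delta<\frac12$ in absolute value, so each inner sum is within $O(1)$ of the corresponding integral. It therefore equals $\sqrt{q/2}\,e(-\frac18)+O(1+q/(m+1))$. Hence $|\mathcal L1(0)|\ge P/2$ for large $q$.

Now consider the cone of functions with $\sup_J|\phi'|\le|\phi(0)|$. It contains $\phi_0$. For $\phi$ in the cone, $|\phi-\phi(0)|\le2\delta|\phi(0)|$ on $J$. So \eqref{eq:parseval} gives
$$|\mathcal L\phi(0)|\ge(\tfrac12-2\delta)P|\phi(0)|\ge\tfrac14P|\phi(0)|,\qquad\sup_J|(\mathcal L\phi)'|\le(8\pi\delta+\tfrac1q)P|\phi(0)|\le\tfrac14P|\phi(0)|.$$
Thus $\mathcal L$ preserves the cone, and $|Z_+|\ge(1-2\delta)|\mathcal L^k\phi_0(0)|\ge\frac12(P/4)^k$.
\end{proof}

Let $\varrho$ be a smooth even convex function with $\varrho(u)=|u|$ for $|u|\ge\frac1{20}$ and $\varrho''>0$ on $(-\frac1{20},\frac1{20})$. Write $s=(s',s_d)$. For $c\in[\frac18,\frac15]$ let
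$$B_c=\{s:\ |s'|^2+\varrho(s_d)\le c\}\subset(-\tfrac12,\tfrac12)^d.$$
The Hessian of the defining function is positive definite on every tangent plane, so $B_c$ is round. Over the cube $[-2\delta,2\delta]^{d-1}$ the body $B_c$ is given by $|s_d|\le c-|s'|^2$. Integrating \eqref{eq:diff} first in $s_d$ gives, for $T=q^{2k}$,
$$I_T^{B_c}f(\T_\zeta)-I_T^{B_c}f(\T_{\zeta'})=\frac{\zeta-\zeta'}{2\pi i}\Big(e(cT)Z_-^{d-1}-e(-cT)Z_+^{d-1}\Big).$$
For each $k$, the last factor has modulus at least $|Z_+|^{d-1}$ for $c$ in at least half of every interval of length $1/(2T)$. By Fatou's lemma, some $c$ has this property for infinitely many $k$. Fix such a $c$ and two colors $\zeta\ne\zeta'$. By Lemma \ref{lem:chirp}, one of the tilings $\T=\T_\zeta,\T_{\zeta'}$ satisfies
$$\dev(f,B_c,\T)\ge(d-1)\Big(\frac34-\frac{\log(4/\delta)}{2\log q}\Big).$$
Taking $q$ large proves Theorem \ref{thm:sharp}(iii). \qed

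\begin{thebibliography}{GWZ}
\bibitem[Alp]{Alp} B. Alpert, \emph{A class of bases in $L^2$ for the sparse representation of integral operators}, SIAM J. Math. Anal. 24 (1993).
\bibitem[BI]{BI} E. Bombieri and H. Iwaniec, \emph{On the order of $\zeta(\frac12+it)$}, Ann. Scuola Norm. Sup. Pisa 13 (1986).
\bibitem[Buf]{Buf} A. Bufetov, \emph{Limit theorems for translation flows}, Ann. of Math. 179 (2014).
\bibitem[BS]{BS} A. Bufetov and B. Solomyak, \emph{Limit theorems for self-similar tilings}, Comm. Math. Phys. 319 (2013).
\bibitem[Cal]{Cal} A. P. Calder\'on, \emph{Ergodic theory and translation-invariant operators}, Proc. Nat. Acad. Sci. USA 59 (1968).
\bibitem[DF]{DF} D. Dragi\v{c}evi\'c and G. Froyland, \emph{H\"older continuity of Oseledets splittings for semi-invertible operator cocycles}, Ergodic Theory Dynam. Systems 38 (2018).
\bibitem[FGL]{FGL} F. Faure, S. Gou\"ezel and E. Lanneau, \emph{Ruelle spectrum of linear pseudo-Anosov maps}, J. \'Ec. polytech. Math. 6 (2019).
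\bibitem[For]{For} G. Forni, \emph{Deviation of ergodic averages for area-preserving flows on surfaces of higher genus}, Ann. of Math. 155 (2002).
\bibitem[FLQ]{FLQ} G. Froyland, S. Lloyd and A. Quas, \emph{Coherent structures and isolated spectrum for Perron--Frobenius cocycles}, Ergodic Theory Dynam. Systems 30 (2010).
\bibitem[GWZ]{GWZ} L. Guth, H. Wang and R. Zhang, \emph{A sharp square function estimate for the cone in $\R^3$}, Ann. of Math. 192 (2020).
\bibitem[HL]{HL} A. Haynes and C. Lutsko, \emph{The Gauss circle problem for Penrose tilings}, arXiv:2512.21444.
\bibitem[Her]{Her} C. S. Herz, \emph{Fourier transforms related to convex sets}, Ann. of Math. 75 (1962).
\bibitem[Ken]{Ken} D. G. Kendall, \emph{On the number of lattice points inside a random oval}, Quart. J. Math. 19 (1948).
\bibitem[Roc]{Roc} D. Roca Gonz\'alez, \emph{Hyperuniformity of self-similar point processes}, arXiv:2310.20517.
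\bibitem[Sad]{Sad} L. Sadun, \emph{Exact regularity and the cohomology of tiling spaces}, Ergodic Theory Dynam. Systems 31 (2011).
\bibitem[ST1]{ST1} S. Schmieding and R. Trevi\~no, \emph{Self affine Delone sets and deviation phenomena}, arXiv:1511.07557.
\bibitem[ST2]{ST2} S. Schmieding and R. Trevi\~no, \emph{Random substitution tilings and deviation phenomena}, arXiv:1902.08996.
\bibitem[Sog]{Sog} C. Sogge, \emph{Propagation of singularities and maximal functions in the plane}, Invent. Math. 104 (1991).
\bibitem[Tre]{Tre} R. Trevi\~no, \emph{Tilings and traces}, arXiv:1906.00466.
\bibitem[Tre2]{Tre2} R. Trevi\~no, \emph{On transversal H\"older regularity for flat Wieler solenoids}, arXiv:2305.03021.
\bibitem[Wan]{Wan} X. Wang, \emph{OpenAI's proof of the local smoothing conjecture: a harmonic analytic perspective}, arXiv:2611.30274.
\end{thebibliography}

\end{document}
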